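\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\usepackage{times}
\def\di{{\rm d}}
\def\zi{\mathbb{Z}}
\def\qi{\mathbb{Q}}
\def\ri{\mathbb{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\centerline{}
\vspace{2cm}
\centerline{\LARGE \bf Torus/Bundle Dualities of Heterotic Flux Vacua}
\vskip 0.3cm
\centerline{\LARGE \bf and their Obstructions}
\vskip 3cm

\centerline{\bf Abstract} \vskip 0.5cm
Heterotic compactifications on principal $T^d$ bundles over K3, with $d=1$ or $2$, can often be T-dualized to compactifications on $K3\times T^d$, and it has been proposed that this is always possible somewhere in their moduli space. We first give a criterion for the existence of such a dual, in terms of the $p$-adic invariants of the lattice spanned by the flux. The dual exists, for all values of the moduli, whenever this lattice has rank at most $13$, and this bound is optimal. Second, using sublattices of the Leech lattice, we construct smooth five- and four-dimensional vacua with one vector multiplet, and respectively three and two hypermultiplets, that have no product dual at any point of their moduli space of smooth solutions. They are counterexamples to the proposal in both dimensions.

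\vfill
\end{titlepage}

\section{Introduction}

Principal torus bundles over a warped K3 surface are the best understood compact solutions of the heterotic supersymmetry equations with three-form flux~\cite{Strominger}. They were obtained by duality in~\cite{DRS}, studied as complex manifolds in~\cite{GP,FuYau}, and given a worldsheet description as gauged linear sigma-models with torsion in~\cite{AEL}. Those that preserve eight supercharges can be viewed as instanton backgrounds on K3 for the gauge group of the heterotic string on the torus fiber~\cite{MMT}.

This gauge group treats Kaluza-Klein and ten-dimensional gauge fields on the same footing, hence T-duality can exchange a fibered circle with a line bundle and change the topology of the target space~\cite{EM}. Isra\"el~\cite{Israel} implemented such dualities exactly in the linear sigma-model, at special values of the torus moduli and charges. It is then natural to ask whether every torsional vacuum of this class is a compactification on $K3\times T^2$, or on $K3\times S^1$, written in another duality frame.

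At a given point of moduli space the answer can be negative. As was noticed in~\cite{MMT,MMS}, a compactification on $K3\times T^2$ has a gauge group of rank at least three, while some fibered solutions, such as the two-modulus model of~\cite{KV}, have a smaller rank. Vacua with a single vector multiplet were also constructed recently in~\cite{AMW}. However the rank can increase on the loci where a non-Abelian gauge bundle becomes reducible. Isra\"el, Melnikov, Minasian and Proto~\cite{IMMP} showed that the model of~\cite{KV} does acquire a product dual in this way. They presented evidence that {\it every} five- or four-dimensional flux vacuum with eight supercharges, over a smooth K3 surface, has a locus in its moduli space that is T-dual to a product. Linear sigma-models on the two sides of such dualities have since been developed in~\cite{IMP,Proto}.

In this note we determine when the product dual exists. The relevant datum is the sublattice $L$ of the Narain lattice that supports the instanton background. Its rank $r$ is the number of Cartan generators that the background breaks. We obtain the following results, for a fiber of dimension $d=1$ or $2$.
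\begin{enumerate}
\item[(i)] A vacuum with Abelian flux is T-dual to a product if and only if $r+\kappa_p(L)\leq 16$ for all primes $p$, where $\kappa_p(L)\leq 4$ is the dimension of the anisotropic part of $L\otimes\qi_p$. The same condition is sufficient for non-Abelian bundles.
\item[(ii)] Every vacuum with $r\leq 13$ is T-dual to a product, without any motion in moduli space. If $r\leq 8$ the dual can be chosen such that all its Wilson lines may be switched off. Both bounds are optimal among vacua with a smooth base.
\item[(iii)] There are vacua with a smooth base, in five and in four dimensions, such that no point of their moduli space of smooth solutions is T-dual to a product.
\end{enumerate}
Thus the proposal of~\cite{IMMP} holds in a stronger form as long as the unbroken gauge group has rank at least $d+4$, but fails in general.

The proof of~(i) is an application of the Hasse-Minkowski theorem, similar to the classical argument that gives an elliptic fibration on any projective K3 surface of Picard number at least five. The main difficulty lies in the examples. A flux of large rank has to fit within a tadpole of $24$, and it must not force the K3 surface to be singular, a tension that is familiar from the tadpole problem~\cite{BBGL}. For~(iii) it must also leave no bundle moduli. We meet these requirements with sublattices of the Leech lattice, following the well-known relation between K3 surfaces and Mathieu groups~\cite{Mukai}. They are embedded with the help of Nikulin's theorems~\cite{Nikulin}, which were applied to Abelian fluxes on K3 in~\cite{KT}.

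We take two inputs from the literature: that the backgrounds of section~\ref{sec:review} define string vacua, and that the Narain duality group acts on them~\cite{EM,MMT,Israel,IMMP}. Our results are statements about this class of backgrounds, which is the one considered in~\cite{IMMP}.

We proceed as follows. Section~\ref{sec:review} describes the vacua and their duality frames. In section~\ref{sec:dual} we derive the criterion and the two bounds. Section~\ref{sec:ex} contains the examples, and section~\ref{sec:conc} a discussion of what is left open. The facts about lattices that we use are collected in two appendices.

\section{Narain lattices for torsional compactifications}
\label{sec:review}

In this section we recall the description of flux vacua given in~\cite{MMT,IMMP}, and define the flux lattice. We set $\alpha'=1$.

\subsection{Torus bundles in heterotic supergravity}

The heterotic string on $T^d$ has the charge lattice $\Gamma=\Gamma_{d,d}\oplus\Gamma_{16}$, even and unimodular of signature $(16+d,d)$. Here $\Gamma_{16}$ is either $E_8\oplus E_8$ or the $Spin(32)/\zi_2$ lattice. Its vectors are written as
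\begin{equation}
x=(w^I,n_I,\lambda)\, ,\qquad x^2=2w^In_I+\lambda^2\, .
\end{equation}
The metric $G_{IJ}$, the B-field $B_{IJ}$ and the Wilson lines $a_I$ parametrize a negative-definite $d$-plane $z\subset\Gamma\otimes\ri$. A vector is left-moving, $i.e.$ orthogonal to $z$, when
\begin{equation}
\label{left}
n_I=\left(G_{IJ}-B_{IJ}+\tfrac12\, a_I\cdot a_J\right)w^J+a_I\cdot\lambda\, ,
\end{equation}
and in that case
\begin{equation}
\label{leftnorm}
x^2=2G_{IJ}w^Iw^J+(\lambda+a_Iw^I)^2\, .
\end{equation}
The gauge group $\mathcal{G}_z$ in $10-d$ dimensions has maximal torus $(\Gamma\otimes\ri)/\Gamma$. Its roots are the left-moving vectors of $\Gamma$ of norm two.

Let $M$ be a K3 surface. We denote by $\Gamma_{K3}$ the lattice $H^2(M,\zi)$ with {\it minus} the intersection form, so that its signature is $(19,3)$ and anti-self-dual classes have positive norm. The self-dual classes of a Ricci-flat metric span a negative three-plane $\Sigma$. Such a plane comes from a smooth metric if and only if it is not orthogonal to any vector of $\Gamma_{K3}$ of norm two, see $e.g.$~\cite{Aspinwall}.

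A {\it vacuum} consists of a smooth Ricci-flat metric on $M$, a plane $z$, and a smooth anti-self-dual $\mathcal{G}_z$ connection of total instanton number $24$ whose curvature has no component along $z$. It is {\it Abelian} if the connection takes values in the maximal torus. The connection is then determined by its Chern classes $v\in\Gamma\otimes\Gamma_{K3}$, and the conditions read
\begin{equation}
\label{vac}
v\in z^\perp\otimes\Sigma^\perp\, ,\qquad \|v\|^2=48\, ,
\end{equation}
the norm being that of the tensor product lattice.

To recover the ten-dimensional solution one writes $v=(\omega^I,\nu_I,\lambda)$, with harmonic representatives for all classes. The internal space is the principal $T^d$ bundle with connection forms $\Theta^I$ such that $\di\Theta^I=2\pi\omega^I$, and
\begin{equation}
\label{sol}
\begin{gathered}
\di s^2=e^{2A}\di s^2(M)+G_{IJ}\Theta^I\Theta^J\, ,\qquad
H=\star_M\,\di e^{2A}-G_{IJ}\,\Theta^I\wedge\di\Theta^J\, ,\\
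\mathcal{A}=\hat{\mathcal{A}}+a_I\Theta^I\, ,\qquad \di\hat{\mathcal{A}}=2\pi\lambda\, .
\end{gathered}
\end{equation}
Let us use in the Bianchi identity the pullback of the Levi-Civita connection of the Ricci-flat metric, as in~\cite{GF}. By~(\ref{leftnorm}) the contributions of the fiber and of the gauge field combine, and the identity becomes
\begin{equation}
\di\star_M\di e^{2A}=4\pi^2\left(e(M)+\tfrac12\, v\wedge v\right)\, ,
\end{equation}
where $e(M)$ is the Euler form. The integral of the right-hand side is proportional to $24-\frac12\|v\|^2=0$. Hence there is a solution, which is positive once a large enough constant is added to it. Any data satisfying~(\ref{vac}) therefore gives a smooth background, with a base as large as we wish.

By the {\it moduli space} of a vacuum we mean its connected component in the space of all vacua, with the smooth topology on metrics and connections, modulo gauge transformations. The plane $z$ is allowed to vary. For $z'$ close to $z$ one has $\mathcal{G}_{z'}\subset\mathcal{G}_z$, so that their connections can be compared. This component contains all the Higgs and Coulomb branches that meet at points of enhanced symmetry. The flat B-field on $M$ is a spectator in what follows.

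\subsection{Duality frames}

The T-duality group $O(\Gamma)$ acts simultaneously on $z$ and on the connection. Equivalently, one may keep the vacuum fixed and change the {\it frame}, namely the decomposition $\Gamma=\Gamma_{d,d}\oplus\Gamma_{16}$ that is used to read off~(\ref{sol}). We allow both choices of $\Gamma_{16}$.

A frame singles out the momentum sublattice $E=\{(0,n_I,0)\}$, which is primitive, totally isotropic and of rank $d$. Conversely any such sublattice belongs to some frame. Indeed, as $\Gamma$ is unimodular a basis $e^I$ of $E$ has dual vectors in $\Gamma$. As $\Gamma$ is even they can be made null and mutually orthogonal by adding elements of $E$. One obtains a copy of $\Gamma_{d,d}$, whose complement is even, unimodular and definite of rank $16$.

For an Abelian vacuum, the Chern classes of the torus bundle in this frame are the contractions
\begin{equation}
\label{chern}
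\omega^I=e^I\cdot v\, .
\end{equation}

\subsection{The flux lattice}

The {\it flux lattice} of an Abelian vacuum is the smallest primitive sublattice $L\subset\Gamma$ such that $v\in L\otimes\Gamma_{K3}$. It is orthogonal to $z$, hence positive definite. Its rank $r\leq 16+d$ is the rank of $v$ as a matrix.

More generally, for a primitive sublattice $L\subset\Gamma\cap z^\perp$, let $\mathcal{G}_L\subset\mathcal{G}_z$ be generated by the torus $(L\otimes\ri)/L$ and by the $SU(2)$ subgroups of the roots lying in $L$. The flux lattice of a non-Abelian vacuum is an $L$ of minimal rank such that the connection reduces to $\mathcal{G}_L$.

In both cases the gauge fields along $L$ are massive, either because of the holonomy or through the St\"uckelberg mechanism. The unbroken gauge group has rank $17+d-r$, counting the vector of the dilaton multiplet but not the graviphoton.

In the linear sigma-models of~\cite{Israel}, each worldsheet $U(1)$ defines a vector $(w^I,n_I,\lambda)$. Its entries are the shift charges, minus the axial couplings, and the charges of the free Fermi multiplets. The quantization conditions on the torus moduli found there are eq.~(\ref{left}) for these vectors.

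\section{Torus/Bundle dualities at arbitrary moduli}
\label{sec:dual}

By~(\ref{chern}), the torus bundle of an Abelian vacuum is trivial in a given frame if and only if $E\perp L$. We shall call any frame with $E\perp L$ a {\it product frame}.

In such a frame all vectors of $L$ are of the form $(0,n_I,\lambda)$. In particular the roots of $\mathcal{G}_L$ carry no winding, and the projection $L\to\Gamma_{16}$ maps $\mathcal{G}_L$ to the ten-dimensional gauge group. Hence, also for a non-Abelian vacuum, the background is $K3\times T^d$ with an ordinary gauge bundle. Condition~(\ref{left}) reduces to
\begin{equation}
\label{wilson}
a_I\cdot\lambda=n_I\qquad\text{for all}\ (0,n_I,\lambda)\in L\, ,
\end{equation}
which fixes some Wilson lines but leaves $G_{IJ}$ and $B_{IJ}$ free.

\subsection{Warm-up}

Consider a circle bundle without gauge flux, $v=x\otimes s$ with $x=(1,l,0)$ and $l>0$. Choose $\mu\in\Gamma_{16}$ with $\mu^2=2l$. The vector $(1,-l,\mu)$ is primitive, null and orthogonal to $x$, so it is the momentum vector of a product frame. Up to conventions this is the unwinding duality of~\cite{IMMP}. When there are several independent fluxes one needs null vectors orthogonal to all of them, and this becomes a Diophantine problem.

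\subsection{Unwinding the fiber}
\label{subsec:crit}

Let $W=L^\perp\otimes\qi$. It has dimension $16+2d-r$ and signature $(16+d-r,d)$. A product frame exists if and only if $W$ contains a totally isotropic subspace of dimension $d$, since the intersection of such a subspace with $\Gamma$ can be taken as $E$. In other words the Witt index of $W$ should be at least $d$. By the Hasse-Minkowski theorem it is enough to check this over $\ri$ and over each $\qi_p$, see appendix~\ref{app:lat}.

Over $\ri$ the condition is $r\leq 16$. To treat $\qi_p$, we note that $\Gamma\otimes\qi$ is the sum of $d$ hyperbolic planes and of $\langle 1\rangle^{16}$. Over every $\qi_p$ one has $\langle 1\rangle^4\simeq\langle -1\rangle^4$, so $\Gamma\otimes\qi_p$ is a sum of hyperbolic planes. It follows that $W\otimes\qi_p$ and $L\otimes\qi_p$ have opposite classes in the Witt group, and that their anisotropic parts have the same dimension $\kappa_p(L)$. The Witt index of $W\otimes\qi_p$ is therefore
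\begin{equation}
\tfrac12\left(16+2d-r-\kappa_p(L)\right)\, .
\end{equation}
Requiring it to be at least $d$ also enforces the real condition. We have shown that {\it a product frame exists if and only if}
\begin{equation}
\label{crit}
r+\kappa_p(L)\leq 16\quad\text{for all primes}\ p\, .
\end{equation}
This is statement~(i) of the introduction. The condition does not depend on $d$, on $z$ or on the K3 metric.

An anisotropic form over $\qi_p$ has dimension at most four, and $\kappa_p(L)\equiv r \bmod 2$. Hence~(\ref{crit}) always holds for $r\leq 12$, and also for $r=13$ since then $\kappa_p\leq 3$. The complete answer is
\begin{equation}
\begin{array}{l|l}
\text{rank of } L & \text{a product frame exists}\\ \hline
r\leq 13 & \text{always}\\
r=14 & \text{unless } \kappa_p=4 \text{ for some } p\\
r=15 & \text{unless } \kappa_p=3 \text{ for some } p\\
r=16 & \text{if and only if } \kappa_p=0 \text{ for all } p\\
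r\geq 17 & \text{never}
\end{array}
\end{equation}

As an application, consider the models of~\cite{Israel} with $k$ worldsheet gauge fields, a non-Abelian bundle in the first $E_8$ and no Wilson lines in that factor. They have $r\leq 8+k$. For $k\leq 5$ they are thus all dual to products, whereas the duality of~\cite{Israel} required a relation between the two torus moduli and restrictions on the charges.

\subsection{Wilson lines}
\label{subsec:wilson}

In a product frame the constraint~(\ref{wilson}) may force some Wilson lines to take fractional values. One can ask for more, namely for a frame in which $L\subset\Gamma_{16}$. Then $a_I=0$ is allowed, and the vacuum is a Wilson line deformation of a six-dimensional K3 compactification reduced on $T^d$. We call such a frame {\it untwisted}. It exists if and only if
\begin{equation}
\label{untw}
L^\perp\simeq\Gamma_{d,d}\oplus K
\end{equation}
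for some lattice $K$, necessarily of rank $16-r$.

Suppose that $r\leq 8$. By property~(N3) of appendix~\ref{app:lat}, $L$ embeds primitively in some positive-definite even unimodular lattice of rank $16$. Let $K$ be its complement there. By~(N1), both $L^\perp$ and $\Gamma_{d,d}\oplus K$ have discriminant form $-q_L$, and they have the same signature. They are indefinite, of rank $16+2d-r\geq 10$, and their discriminant group has at most $r\leq 8$ generators. By~(N4) they are isomorphic. Hence {\it every vacuum with $r\leq 8$ has an untwisted frame.}

\section{Vacua without a product dual}
\label{sec:ex}

We have not yet used the tadpole condition, nor the smoothness of $M$. They could a priori exclude all the lattices that violate~(\ref{crit}). We now show that they do not.

To construct an Abelian vacuum with flux lattice $L$ of rank $r$, it is enough to give
\begin{enumerate}
\item[(a)] a positive-definite primitive sublattice $L\subset\Gamma$ of rank $r$;
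\item[(b)] a positive-definite primitive sublattice $S\subset\Gamma_{K3}$ of rank $r$, without vectors of norm two;
\item[(c)] a tensor $v\in L\otimes S$ of rank $r$ with $\|v\|^2=48$.
\end{enumerate}
Indeed one takes any $z$ orthogonal to $L$, and a generic $\Sigma$ orthogonal to $S$. For such a plane $\Sigma^\perp\cap\Gamma_{K3}=S$, so the metric is smooth and~(\ref{vac}) holds. Condition~(c) involves only the abstract lattices $L$ and $S$, and we can check it in any convenient Euclidean space.

\subsection{Fluxes from the Leech lattice}

Let $\Lambda\subset\ri^{24}$ be the Leech lattice, which has no vectors of norm two. Let $g\in M_{23}$ be a permutation of the coordinates of order $p=2$, $3$ or $5$. It has $m=24/(p+1)$ fixed points and $m$ cycles of length $p$. We write the orthonormal basis vectors of the $k$-th cycle as $e_{k,j}$, with $j\in\zi_p$ and $g\,e_{k,j}=e_{k,j+1}$, and set
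\begin{equation}
u_k=\sqrt2\,e_{k,0}\, .
\end{equation}
The vectors $u_k\pm u_l$ belong to $\Lambda$.

We denote by $\Omega_g$ the sublattice of $\Lambda$ orthogonal to all $g$-invariant vectors. It has rank $m(p-1)$, and for $p=2$ it is isomorphic to $E_8(2)$, the $E_8$ lattice with its form doubled. Identifying $x\otimes y$ with the matrix $xy^t$, one has
\begin{equation}
\label{seed}
1-g\ \in\ \Omega_g\otimes\Omega_g\, ,\qquad \|1-g\|^2=2pm\, .
\end{equation}
This tensor has maximal rank. For $p=3$ it has rank $12$ and norm $36$, and for $p=5$ rank $16$ and norm $40$. The idea is to spend the rest of the tadpole on corrections that raise the rank.

These corrections live in slightly larger lattices. Take $p=3$ or $5$. Let $y_1,\ldots,y_t$ be integer combinations of the $u_k$, whose Gram matrix $C$ has determinant prime to $p$, and set
\begin{equation}
\Omega_g[y_1,\ldots,y_t]=\Omega_g+\zi y_1+\cdots+\zi y_t\, .
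\end{equation}
We show in appendix~\ref{app:leech} that this is an even lattice of rank $m(p-1)+t$, with the following discriminant form:
\begin{equation}
\label{disc}
\begin{array}{l}
\text{its $p$-part is supported on the group } \zi_p^{\,m-t}\, ;\\
\text{its prime-to-$p$ part is that of the lattice with Gram matrix } pC\, .
\end{array}
\end{equation}
Here $\zi_p$ is the cyclic group of order $p$. In particular the minimal number $\ell$ of generators of the discriminant group is at most $\max(t,m-t)$. If all the $y_i$ belong to $\Lambda$, this lattice has no vectors of norm two.

\subsection{Optimality of the bounds}

\subsubsection*{A vacuum with $r=14$ and no product frame}

Take $p=3$, so that $m=6$, and define
\begin{equation}
L_0=\Omega_g[u_1,\,u_3+u_4]\, ,\qquad S=\Omega_g[u_1+u_2,\,u_3+u_4]\, ,
\end{equation}
\begin{equation}
\label{v14}
v=(1-g)-u_1\otimes(u_1+u_2)-(u_3+u_4)\otimes(u_3+u_4)\ \in\ L_0\otimes S\, .
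\end{equation}
If $x$ and $y$ are combinations of the $u_k$ then $x\cdot gy=0$, so subtracting $x\otimes y$ from $1-g$ increases the norm by $x^2y^2-2\,x\cdot y$. The two corrections in~(\ref{v14}) are orthogonal to each other, hence
\begin{equation}
\|v\|^2=36+(8-4)+(16-8)=48\, .
\end{equation}
Their left factors are independent modulo $\Omega_g\otimes\ri$, and so are their right factors. Therefore $v$ has rank $14$.

The lattice $S$ lies in $\Lambda$ and has $\ell\leq 4$. By~(N2) it embeds primitively in $\Gamma_{K3}$. The discriminant group of $L_0$ has $3$-part $\zi_3^4$, which contains a non-zero isotropic element, as does any quadratic space of dimension at least three over a finite field. By~(N1) this element defines an even overlattice $L\supset L_0$ of index three, which has $\ell\leq 2$. By~(N2), $L$ embeds primitively in $\Gamma$, for $d=1$ as well as for $d=2$. Conditions~(a)--(c) are met.

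It remains to compute $\kappa_3(L)$. The space $\Omega_g\otimes\qi$ is spanned by the vectors $\sqrt2(e_{k,i}-e_{k,j})$. Each cycle contributes $\langle4\rangle\oplus\langle12\rangle\simeq\langle1\rangle\oplus\langle3\rangle$. The $g$-invariant components of $u_1$ and $u_3+u_4$ are orthogonal, of norms $2/3$ and $4/3$. Thus
\begin{equation}
L\otimes\qi\ \simeq\ \langle1\rangle^6\oplus\langle3\rangle^7\oplus\langle6\rangle\, .
\end{equation}
The two residue forms over $\mathbb{F}_3$ are $\langle1\rangle^6$ and $\langle1\rangle^7\oplus\langle2\rangle$. Over this field $\langle1\rangle^4$ and $\langle1\rangle\oplus\langle2\rangle$ are hyperbolic, while $\langle1\rangle^2$ is anisotropic. Both residue forms therefore have an anisotropic part of dimension two, and Springer's theorem gives $\kappa_3(L)=4$. Since $14+4>16$, this vacuum has no product frame.

\subsubsection*{A vacuum with $r=9$ and no untwisted frame}

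Let $\sigma\in M_{23}$ be an involution, and $\varphi:E_8\to\Omega_\sigma$ a linear bijection that doubles the norms. As $E_8$ is unimodular, $\varphi$ is an element of $E_8\otimes\Omega_\sigma$, of norm $2\times 8=16$. Let $s\in\Lambda$ be a vector of norm four supported on two fixed points of $\sigma$. The lattice $S=\Omega_\sigma\oplus\zi s\subset\Lambda$ has rank $9$, and embeds primitively in $\Gamma_{K3}$ by~(N2).

In the $E_8\times E_8$ string on a circle, put one copy of $\varphi$ in each $E_8$ factor, and add the term $x\otimes s$ with $x=(1,2,0)$. The total norm is $16+16+4\times4=48$. The flux lattice is the sum of the diagonal of $E_8\oplus E_8$ and of $\zi x$, namely $L\simeq E_8(2)\oplus\langle4\rangle$. For $d=2$ we add a trivial circle.

The discriminant group of $L$, hence that of $L^\perp$, needs nine generators. It cannot be the discriminant group of a lattice $K$ of rank seven, so~(\ref{untw}) fails. This vacuum has product frames, but none of them is untwisted. Together with the previous example, this completes the proof of statement~(ii).

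\subsection{Isolated vacua}
\label{subsec:iso}

The example with $r=14$ is a statement about a given vacuum. To test the proposal of~\cite{IMMP} we have to control an entire moduli space. Let us consider an Abelian vacuum such that
\begin{equation}
\label{rigid}
r=16+d\, ,\qquad\text{and}\qquad \|\alpha\cdot v\|^2=4\quad\text{for every root}\ \alpha\in L\, .
\end{equation}
The first condition means that $z=L^\perp\otimes\ri$, so the roots of $\mathcal{G}_z$ are exactly those of $L$. We shall show that {\it the moduli space of this vacuum contains only Abelian vacua with the same $z$ and the same $v$.}

The adjoint bundle is the sum of a trivial Cartan part and of line bundles $\mathcal{L}_\alpha$, with $c_1(\mathcal{L}_\alpha)=\alpha\cdot v$. In any complex structure compatible with the metric, $\mathcal{L}_\alpha$ is holomorphic, non-trivial and of degree zero. Hence $h^0=h^2=0$, and the Riemann-Roch theorem gives
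\begin{equation}
h^1(\mathcal{L}_\alpha)=\tfrac12\|\alpha\cdot v\|^2-2=0\, .
\end{equation}
Let $\mathcal{A}_0$ be the Abelian connection on $M$. On $\mathcal{L}_\alpha$-valued one-forms, the kernel of the elliptic operator $D=\di_{\mathcal{A}_0}^*\oplus\di_{\mathcal{A}_0}^+$ is the sum of $H^1(\mathcal{L}_\alpha)$ and of the conjugate of $H^1(\mathcal{L}_{-\alpha})$~\cite[\S6.4]{DK}. It therefore vanishes, and there is an estimate
\begin{equation}
\label{est}
\|b_\perp\|_{W^{1,2}}\leq c\,\|Db_\perp\|_{L^2}
\end{equation}
for all one-forms $b_\perp$ valued in the root spaces.

Consider now a nearby vacuum, with plane $z'$. Since $\mathcal{G}_{z'}\subset\mathcal{G}_z$, it gives a $\mathcal{G}_z$ connection $\mathcal{A}_0+b$, with $b$ small, that is anti-self-dual for a nearby metric. We put it in Coulomb gauge with respect to $\mathcal{A}_0$, and split $b=b_0+b_\perp$ into Cartan and root components. The root component of the curvature is
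\begin{equation}
\di_{\mathcal{A}_0}b_\perp+[b_0\wedge b_\perp]+\tfrac12[b_\perp\wedge b_\perp]_\perp\, ,
\end{equation}
in which every term contains $b_\perp$. Its self-dual part vanishes for the new metric. Together with the gauge condition, this gives $\|Db_\perp\|_{L^2}\leq\epsilon\,\|b_\perp\|_{W^{1,2}}$, where $\epsilon$ goes to zero with $b$ and with the change of metric. Once $\epsilon<1/c$, eq.~(\ref{est}) forces $b_\perp=0$. The new connection is thus Abelian, with the same Chern classes $v$.

The elements of $z'$ define covariantly constant sections of the adjoint bundle that are orthogonal to the curvature. They commute with the holonomy algebra $L\otimes\ri$, so they lie in the Cartan subalgebra, and they are orthogonal to $L$. Hence $z'=z$.

We conclude that the Abelian vacua with data $(z,v)$ form an open subset of the space of vacua. They also form a closed subset, because harmonic forms depend continuously on the metric. This proves the claim.

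At every point of such a moduli space $L^\perp$ is negative definite, so it contains no null vector. By~(\ref{chern}) the classes $\omega^I$ are then linearly independent {\it in every frame}. To prove statement~(iii) it remains to find solutions of~(\ref{rigid}).

\subsubsection*{Five dimensions}

The group $M_{23}$ contains $A_5$, hence a dihedral group of order ten. It is generated by two involutions $\sigma_1$ and $\sigma_2$, whose product $g$ has order five. Counting fixed points, this dihedral group has $(24+5\times8+4\times4)/10=8$ orbits on the coordinates, which is also the number of orbits of $g$. The two groups thus have the same invariant vectors. It follows that $\Omega_{\sigma_1}$ and $\Omega_{\sigma_2}$ lie in $\Omega_g$, and that together they span $\Omega_g\otimes\ri$. As $8+8=16$, they are linearly independent.\footnote{This pair of $E_8(2)$ lattices is known from~\cite{GL,Garbagnati}.}

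We take $s=u_1+u_2$ and $S=\Omega_g[s]\subset\Lambda$. This lattice has rank $17$ and $\ell\leq3$, so by~(N2) it embeds primitively in $\Gamma_{K3}$. Let $\varphi_i:E_8\to\Omega_{\sigma_i}$ be linear bijections that double the norms. In the $E_8\times E_8$ string on a circle we set
\begin{equation}
\label{v17}
v=\varphi_1+\varphi_2+x\otimes s\, ,\qquad x=(1,2,0)\, ,
\end{equation}
with $\varphi_i$ placed in the $i$-th $E_8$ factor. The three terms are mutually orthogonal, because their left factors are, so $\|v\|^2=16+16+16=48$. The tensor $v$ has rank $17$, and
\begin{equation}
L=E_8\oplus E_8\oplus\zi x\, .
\end{equation}
Since $x^2=4$, the only roots of $L$ are those of the two $E_8$ factors. For them $\alpha\cdot v=\varphi_i(\alpha)$ has norm four. Thus~(\ref{rigid}) holds.

In this frame the solution is easy to describe. It is the circle bundle with Euler class $s$, at radius $\sqrt2$ and without Wilson lines. The circle contributes $8$ to the tadpole, and each $E_8$ carries a rigid $U(1)^8$ instanton of charge $8$.

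\subsubsection*{Four dimensions}

Adding a trivial circle to the previous example would introduce new Narain moduli, so we need another construction. We keep $g$ of order five, and define
\begin{equation}
y_\pm=u_1\pm u_2\, ,\qquad \beta_k=(1-g)u_k\in\Omega_g\, ,\qquad L=S=\Omega_g[y_+,y_-]\, .
\end{equation}
This is a sublattice of $\Lambda$ of rank $18$, which also contains $gy_\pm$. The flux is
\begin{equation}
\label{v18}
v=(1-g)-\beta_1\otimes\beta_1-\beta_2\otimes\beta_2-y_+\otimes gy_+-y_-\otimes gy_-\ \in\ L\otimes S\, .
\end{equation}
The last two terms add up to $-4\,(e_{1,0}\otimes e_{1,1}+e_{2,0}\otimes e_{2,1})$, so the matrix $v$ is block diagonal with respect to the cycles of $g$. On the third and fourth cycles it equals $1-g$, of rank $4$ and norm $10$. On each of the first two it equals
\begin{equation}
\begin{pmatrix}
-1&-2&0&0&-1\\
1&-1&0&0&0\\
0&-1&1&0&0\\
0&0&-1&1&0\\
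0&0&0&-1&1
\end{pmatrix}\, .
\end{equation}
This block has norm $14$. It is invertible, since its last four rows annihilate only the multiples of $(1,1,1,1,1)$, and the first row does not annihilate this vector. Altogether
\begin{equation}
\text{rank}\ v=5+5+4+4=18\, ,\qquad \|v\|^2=14+14+10+10=48\, .
\end{equation}

We still have to embed $L$ in the Narain lattice. Here~(N2) does not apply, so we identify the discriminant form. Let $F=\langle20\rangle\oplus\langle20\rangle$, with orthogonal basis $f_1,f_2$. By~(\ref{disc}), with $C=\text{diag}(4,4)$, the lattices $L$ and $F$ have the same discriminant form away from $5$, and the $5$-part for $L$ has order $25$.

The projections of $u_3$ and $u_4$ on $\Omega_g\otimes\ri$ lie in $\Omega_g^*$ and are orthogonal to $y_\pm$, so they belong to $L^*$. They have order five modulo $L$, are mutually orthogonal, and have norm $8/5$. Hence they generate the $5$-part. The $5$-part for $F$ is generated by $(f_1\pm f_2)/5$, which are also orthogonal and of norm $8/5$. Therefore $q_L\simeq q_F$.

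By~(N1), $L$ is then a primitive sublattice of an even unimodular lattice of signature $(18,2)$, which is $\Gamma$, with
\begin{equation}
L^\perp\simeq\langle-20\rangle\oplus\langle-20\rangle\, .
\end{equation}
Since $\Gamma_{K3}\simeq\Gamma\oplus\Gamma_{1,1}$, this also embeds $S$ primitively in $\Gamma_{K3}$. Conditions~(a)--(c) are met. As $L$ has no roots at all, (\ref{rigid}) holds too. This completes the proof of statement~(iii).

The eight-dimensional gauge group of this vacuum is $U(1)^{20}$. In any frame the solution is a $T^2$ bundle with two independent Chern classes, carrying a sum of line bundles.

\subsubsection*{Massless spectra}

In both examples all the left-moving gauge fields are massive, and the only vector multiplet is that of the dilaton. There are no bundle moduli. Each of the $r$ independent fluxes imposes three conditions on the K3 metric and absorbs one axion, so it removes one of the $20$ hypermultiplets of K3, see $e.g.$~\cite{MMT}. The perturbative spectra are
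\begin{equation}
(n_V,n_H)=(1,3)\quad\text{in five dimensions}\, ,\qquad (n_V,n_H)=(1,2)\quad\text{in four dimensions}\, .
\end{equation}
The overall volume of the base remains a modulus.

\section{Conclusion}
\label{sec:conc}

We have found that the existence of a duality between a torsional compactification and $K3\times T^d$ depends on the rational quadratic form of its flux lattice. There is no obstruction up to rank $13$, so the topology change studied in~\cite{EM,Israel,IMMP} applies to all vacua in this range, with arbitrary gauge bundles and moduli. An obstruction first appears at rank $14$, and it is realized within the tadpole bound on a smooth K3 surface.

At maximal rank we have obtained vacua whose fiber cannot be unwound anywhere in their moduli space. What distinguishes them from the model of~\cite{KV} is the absence of bundle moduli, which leaves no locus where the gauge symmetry could be restored. The classification of smooth geometric heterotic vacua with eight supercharges therefore does not reduce to that of gauge bundles on $K3\times T^d$.

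Our analysis does not cover transitions through singular K3 surfaces, transitions involving five-branes, or the regime where the base has string size. In that regime a decompactification of the fiber was found in~\cite{IMP} for another flux vacuum, using a linear sigma-model. We have not constructed linear sigma-models for~(\ref{v17}) and~(\ref{v18}). Doing so would be a natural way to decide whether these vacua are connected to product compactifications beyond the geometric regime. It would also be interesting to know whether the four-dimensional vacuum has a type II dual. If this dual is a Calabi-Yau compactification, the spectrum requires $h^{1,1}=h^{2,1}=1$.

\appendix

\section{Quadratic forms and lattices}
\label{app:lat}

\subsection{Forms over $\qi$ and $\qi_p$}

The following facts can be found in~\cite{Lam}. We write $\langle a\rangle$ for the one-dimensional form whose generator has norm $a$.

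A non-degenerate form is the sum of hyperbolic planes and of an anisotropic form, which is unique up to isometry. The number of planes is the Witt index. Over $\qi_p$ the anisotropic part has dimension at most four.

The Hasse-Minkowski theorem states that a rational form has a non-zero null vector if and only if it has one over $\ri$ and over every $\qi_p$. Splitting off hyperbolic planes one at a time, it follows that the Witt index over $\qi$ is the minimum of the local Witt indices.

Let $p$ be odd, and $q=q_1\oplus p\,q_2$ with $q_1$ and $q_2$ diagonal forms whose entries are $p$-adic units. By Springer's theorem, the dimension of the anisotropic part of $q$ is the sum of those of the residue forms $q_1$ and $q_2$ over $\mathbb{F}_p$.

\subsection{Discriminant forms}

For an even lattice $N$, the norm induces a quadratic form $q_N$ on the finite group $N^*/N$, with values in $\qi/2\zi$. We denote by $\ell(N)$ the minimal number of generators of this group. An indefinite even unimodular lattice is determined by its signature. We use four results of Nikulin~\cite{Nikulin}.
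\begin{enumerate}
\item[(N1)] The even overlattices of $N$ correspond to the isotropic subgroups of $N^*/N$. Two even lattices $N$ and $N'$ can be realized as orthogonal complements of each other in an even unimodular lattice if and only if $q_{N'}\simeq-q_N$ (Prop.~1.4.1 and Cor.~1.6.2).
\item[(N2)] Let $N$ be even and positive definite of rank $r\leq n_+$, and let $n_+\equiv n_-\bmod 8$. If $\ell(N)<n_++n_--r$, then $N$ embeds primitively in an even unimodular lattice of signature $(n_+,n_-)$ (Cor.~1.12.3).
\item[(N3)] The same conclusion holds without any condition on $\ell(N)$ if $2r\leq n_++n_-$ (Thm.~1.12.4).
\item[(N4)] An even indefinite lattice $N$ of rank at least $\max(3,\ell(N)+2)$ is determined by its signature and by $q_N$ (Cor.~1.13.3).
\end{enumerate}

\section{Sublattices of the Leech lattice}
\label{app:leech}

We use the standard coordinates of~\cite{CS}. The lattice $\Lambda$ is even and unimodular, has minimal norm four, contains the vectors $\sqrt2(e_i\pm e_j)$ for $i\neq j$, and is invariant under the permutation group $M_{24}\supset M_{23}$. The elements of $M_{23}$ of order $2$, $3$ and $5$ have cycle shapes $1^82^8$, $1^63^6$ and $1^45^4$. In the first case $\Omega_g\simeq E_8(2)$, see $e.g.$~\cite{GL}.

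Since $\Lambda$ is unimodular, $\Lambda\otimes\Lambda=\text{End}(\Lambda)$, and this contains $1-g$. The matrix $1-g$ and its transpose both have image $\Omega_g\otimes\ri$, and $\Omega_g$ is primitive. Hence $1-g\in\Omega_g\otimes\Omega_g$. It has $2pm$ non-zero entries, all equal to $\pm1$. This proves~(\ref{seed}).

Let now $p=3$ or $5$, and let $\pi$ be the orthogonal projection on $\Omega_g\otimes\ri$. By unimodularity $\Omega_g^*=\pi(\Lambda)$, so $(1-g)\Omega_g^*\subset\Omega_g$. The lattice $\Omega_g^*$ is a free module of rank $m$ over $\zi[e^{2\pi i/p}]$, hence $\Omega_g^*/(1-g)\Omega_g^*\simeq\zi_p^m$. It follows that $\Omega_g^*/\Omega_g$ is a quotient of $\zi_p^m$.

If $e_f$ is a basis vector fixed by $g$, then $u_k+\sqrt2\,e_f\in\Lambda$, and therefore $\pi(u_k)\in\Omega_g^*$. These vectors satisfy
\begin{equation}
\pi(u_k)\cdot\pi(u_l)=\left(2-\tfrac2p\right)\delta_{kl}\, ,
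\end{equation}
so their classes are independent modulo $\Omega_g$. We conclude that $\Omega_g^*/\Omega_g\simeq\zi_p^m$.

Consider finally $N=\Omega_g[y_1,\ldots,y_t]$. The $y_i$ have even norms, and integer products with each other and with $\Omega_g$, so $N$ is even. Their $g$-invariant components have Gram matrix $C/p$, which gives
\begin{equation}
\det N=p^{m-t}\det C\, .
\end{equation}
The invariant vectors $\hat y_i=\sum_{j\in\zi_p}g^jy_i$ have Gram matrix $pC$. They satisfy $\hat y_i\equiv p\,y_i$ modulo $\Omega_g$, because $(g^j-1)u_k\in\Omega_g$. Hence $N$ contains the orthogonal sum
\begin{equation}
N_0=\Omega_g\oplus\left(\zi\hat y_1+\cdots+\zi\hat y_t\right)
\end{equation}
with index $p^t$. The discriminant forms of $N$ and $N_0$ thus agree away from $p$, where only the second summand contributes. As $\det C$ is prime to $p$, the $p$-part of $N_0^*/N_0$ is $\zi_p^{m+t}$. The $p$-part of $N^*/N$ is a subquotient of it, of order $p^{m-t}$. This proves~(\ref{disc}).

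\end{document}
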